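# Sparse higher order Čech filtrations by a single collapse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buchet, Dornelas and Kerber proved that the $k$-fold cover filtration of $n$ points in $\mathbb R^d$, and the multicover bifiltration up to a fixed order, have $(1+\varepsilon)$-approximations of linear size that are computable in near-linear time. We give a short proof, with smaller bounds. We round the points to ordinary nested nets, select simplices of the higher order Čech complex by one inequality, and cancel all other simplices in pairs. The selected simplices keep their exact Čech values. The same argument gives Alonso's linear size bound for the whole multicover bifiltration.

## 1. Introduction

### Setting

Let $P\subset\mathbb R^d$ have $n\ge2$ points, and let $0<\varepsilon\le1$. The *spread* $\Phi$ is the ratio of the largest to the smallest distance in $P$. Let $\delta$ be the doubling dimension of $P$, so that every ball of the metric space $P$ is covered by $2^\delta$ balls of half the radius. Balls are closed. The $k$-fold cover is
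$$\operatorname{Cov}(r,k)=\{x\in\mathbb R^d:\ |P\cap B(x,r)|\ge k\}.$$

Fix integers $1\le\kappa\le\mu\le n$. All bifiltrations are indexed by $r\ge0$ and $\kappa\le k\le\mu$. They grow as $r$ increases and $k$ decreases. The case $\kappa=\mu$ is the $\mu$-fold filtration, and the case $\kappa=1$ is the multicover bifiltration up to $\mu$.

We use the definitions of [7]. Two bifiltrations are *equivalent* if there are homotopy equivalences from the spaces of one to those of the other that commute with the inclusions. They are *$(1+\varepsilon)$-homotopy-interleaved* if they are equivalent, respectively, to bifiltrations $Y$ and $C$ with
$$Y(r,k)\subseteq C(r,k)\subseteq Y((1+\varepsilon)r,k)\qquad\text{for all }r,k.\tag{1}$$

Let $\mathcal A=\{A\subseteq P:\kappa\le|A|\le\mu\}$. A *simplex* is a nonempty set $\sigma\subseteq\mathcal A$. Write
$$\bar\sigma=\bigcup_{A\in\sigma}A,\qquad \operatorname{ord}\sigma=\min_{A\in\sigma}|A|,$$
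and let $\operatorname{rad}S$ be the radius of the smallest ball enclosing $S$. The *higher order Čech bifiltration* is
$$C(r,k)=\{\sigma:\ \operatorname{rad}\bar\sigma\le r,\ \operatorname{ord}\sigma\ge k\}.$$
We call $(\operatorname{rad}\bar\sigma,\operatorname{ord}\sigma)$ the *grade* of $\sigma$. For $\kappa=\mu$, this is the usual $\mu$th order Čech filtration.

Running times refer to the real RAM with the floor function. Their implied constants depend only on $d$, and their logarithms are taken to be at least $1$.

### Previous results

Put $\Gamma=(96/\varepsilon)^\delta$. For $\kappa=\mu$ and for $\kappa=1$, Buchet, Dornelas and Kerber [7] construct a simplicial (bi)filtration that is $(1+\varepsilon)$-homotopy-interleaved with $\operatorname{Cov}$. It has at most
$$n\,\mu^{\mu(m+1)}\,\Gamma^{\mu(m+1)}$$
simplices of dimension $m$. They compute its $X$ simplices of dimension at most $m$ in expected time
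$$O\big(n\mu\log n\log\Phi+X(m+1)\mu^{\mu+1}\Gamma^\mu\big).$$
Their work extends the sparse filtrations of Sheehy [12] and of Cavanna, Jahanseir and Sheehy [8], which concern $k=1$.

Alonso [1] later approximated the whole multicover bifiltration with size $O(n)$ and in time $O(n\log\Phi)$, for fixed $d$ and $\varepsilon$.

These are the two proofs of linear size known to me. Both modify the geometric cover.

- The proof in [7] introduces a $k$-distance permutation, with its own covering lemma, packing lemma and algorithm. It freezes and removes intersections of balls, and lifts them to cones in $\mathbb R^{d+1}$. It then discretizes the radius, composes two homotopy interleavings, and computes smallest enclosing balls of balls. The construction is revised to let $k$ vary.
- The proof in [1] slows down and removes balls, and transfers their weights through a covering map. It proves a sparse multicover nerve theorem, again using cones, and solves a new LP-type problem to find intersection times.

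### The result

**Theorem.** *Let $W=\min\{\Gamma^\mu,2^\Gamma\}$. There is a simplicial complex $K$ with vertices in $\mathcal A$ such that:*

**(a)** *The bifiltration $D(r,k)=K\cap C(r,k)$ is $(1+\varepsilon)$-homotopy-interleaved with $\operatorname{Cov}$.*

**(b)** *$K$ has at most $nW^{m+1}$ simplices of dimension $m$, and at most $n2^W$ simplices in total.*

**(c)** *The $X$ simplices of $K$ of dimension at most $m$, with their grades, can be computed in expected time*
$$O\big(n\log n\log\Phi+X(m+1)\mu^4W\big).$$

Since $W\le\Gamma^\mu$ and $\mu^4\le2\mu^{\mu+1}$, this contains the theorem of [7] in both its forms, including the constant $96$. It removes the factor $\mu^{\mu(m+1)}$ from the size. Since $W\le2^\Gamma$, the case $\kappa=1$, $\mu=n$ also gives Alonso's linear size bound. We do not recover his running time for unbounded $\mu$.

The main new contribution is the proof. We never modify the cover. We regard two vertices as interchangeable once they round to the same subset of a net, and we keep one of largest cardinality. This rule treats all orders $k$ together and reduces (a) to one pairing of simplices. None of the constructions in the two lists above is needed. Section 6, which is not needed for the Theorem, also removes the factor $\log\Phi$ from (c), as asked in [7].

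Several ingredients are borrowed. Sparsification by nested nets is due to Sheehy [12], and composed projections between nets appear in [9]. The bifiltration $C$ and the idea of listing simplices from short neighbour lists come from [7]. Letting one net point stand for many input points is central to [1]. For $k=1$, combinatorial arguments using parent maps, and sparse complexes that keep their original values, appear in work of Blaser and Brun [5] and of Brehm and Hardering [6]. Pairing simplices by adding or removing a vertex is standard in discrete Morse theory [11].

### Standard facts used

A closest pair of $n$ points can be found in time $O(n\log n)$ [3]. The smallest enclosing ball of $s$ points can be found in expected time $O(s)$ [13].

We also use the nerve theorem in the following form [2, Theorem B]. Suppose a subset of $\mathbb R^d$ is a finite union of closed convex sets, and a point is chosen in each nonempty intersection of these sets. Then there is a homotopy equivalence from the nerve to the union. It is natural under inclusions of such covers that preserve the chosen points.

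The complex $C(r,k)$ is the nerve of the cover of $\operatorname{Cov}(r,k)$ by the convex sets $\bigcap_{a\in A}B(a,r)$, where $A\in\mathcal A$ and $|A|\ge k$. For a simplex $\sigma$, choose the centre of the smallest ball enclosing $\bar\sigma$. This choice does not depend on $(r,k)$, so $C$ is equivalent to $\operatorname{Cov}$.

## 2. The complex

Rescale $P$ so that its smallest distance is $2$.

**Nets.** Let $N_0=P$. For $i\ge1$, let $N_i$ be a maximal subset of $N_{i-1}$ whose pairwise distances exceed $2^i$. By maximality there is a map $\varphi_i:N_{i-1}\to N_i$ that fixes $N_i$ and moves each point by at most $2^i$. Put $\pi_0=\mathrm{id}$ and $\pi_i=\varphi_i\circ\pi_{i-1}$. Summing the displacements gives
$$|\pi_i(p)-p|<2^{i+1}\qquad(p\in P).\tag{2}$$
Let $h$ be the least index with $|N_h|=1$. Then $h=O(\log\Phi)$.

**Levels and heirs.** Number the points of $P$. List $\mathcal A$ by decreasing cardinality, and lexicographically within each cardinality. The words *first* and *earlier* refer to this list. Let $A_0$ be its first member.

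Call $A,B\in\mathcal A$ *$i$-twins* if $\pi_i(A)=\pi_i(B)$ as sets. Any $i$-twins are also $(i+1)$-twins. No two distinct sets are $0$-twins, and all sets are $h$-twins.

For $A\ne A_0$, the *level* $e(A)\in\{1,\dots,h\}$ is the least $i$ for which $A$ has an earlier $i$-twin. The *heir* $A^*$ is the first $e(A)$-twin of $A$. Put $e(A_0)=h+1$. For $0\le j\le h$, we then have
$$e(A)>j\iff A\text{ is the first member of its class of $j$-twins}.\tag{3}$$
Consequently, for $A\ne A_0$,
$$\pi_{e(A)}(A^*)=\pi_{e(A)}(A),\qquad |A^*|\ge|A|,\qquad e(A^*)>e(A).\tag{4}$$

**Selecting simplices.** For a simplex $\sigma$, put
$$e(\sigma)=\min_{A\in\sigma}e(A),\qquad g_i(\sigma)=\operatorname{rad}\pi_i(\bar\sigma)-2^{i+1},\qquad g(\sigma)=g_{e(\sigma)}(\sigma).$$
Define
$$\boxed{\,K=\{\sigma:\ \varepsilon\, g(\sigma)\le2^{e(\sigma)+2}\}.\,}$$
Thus we discard a simplex when its radius is much larger than the scale at which one of its vertices can be replaced by its heir.

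If $\pi_{e(A)}(A)$ is a single point, then $g(\{A\})<0$, so $\{A\}\in K$. In particular, $\{A_0\}\in K$.

**Lemma 1.**

1. *Every simplex satisfies $g(\sigma)\le\operatorname{rad}\bar\sigma$. If $\sigma\notin K$, then also $\operatorname{rad}\bar\sigma\le(1+\varepsilon)g(\sigma)$.*
2. *If $\tau$ is a face of $\sigma$, then $g(\tau)\le g(\sigma)$. Moreover, $K$ is a simplicial complex.*

*Proof.* Moving each point of a set by at most $t$ changes its enclosing radius by at most $t$. So (2) gives
$$g(\sigma)\le\operatorname{rad}\bar\sigma\le g(\sigma)+2^{e(\sigma)+2}.$$
If $\sigma\notin K$, the last summand is less than $\varepsilon g(\sigma)$. This proves part 1.

For the same reason, $\operatorname{rad}\pi_i(\bar\sigma)\le\operatorname{rad}\pi_{i-1}(\bar\sigma)+2^i$, which says that $g_i(\sigma)\le g_{i-1}(\sigma)$. If $\tau\subseteq\sigma$, then $e(\tau)\ge e(\sigma)$, and so
$$g(\tau)=g_{e(\tau)}(\tau)\le g_{e(\tau)}(\sigma)\le g_{e(\sigma)}(\sigma)=g(\sigma).$$
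Passing to a face cannot increase $g$ or decrease $e$, so it preserves membership in $K$. ∎

**Pivots.** Write $A\prec B$ if $e(A)<e(B)$, or if $e(A)=e(B)$ and $A$ is earlier than $B$. The *pivot* of $\sigma$ is its $\prec$-least vertex. It has level $e(\sigma)$. The only simplex with pivot $A_0$ is $\{A_0\}$.

## 3. Approximation: proof of (a)

Define
$$Y(r,k)=\{\sigma\in C(r,k):\ \sigma\in K\ \text{ or }\ (1+\varepsilon)g(\sigma)\le r\}.$$
By Lemma 1(2), this is a bifiltration of simplicial complexes. It contains $D$, and it satisfies (1) because $g(\sigma)\le\operatorname{rad}\bar\sigma$. Since $C$ is equivalent to $\operatorname{Cov}$, it remains to show that each inclusion $D(r,k)\subseteq Y(r,k)$ is a homotopy equivalence. We show that $Y(r,k)$ collapses onto $D(r,k)$.

By Lemma 1(1), the difference $Z=Y(r,k)\setminus D(r,k)$ is
$$Z=\{\sigma:\ \varepsilon g(\sigma)>2^{e(\sigma)+2},\quad(1+\varepsilon)g(\sigma)\le r,\quad\operatorname{ord}\sigma\ge k\}.$$
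So membership in $Z$ depends only on $e(\sigma)$, $g(\sigma)$ and $\operatorname{ord}\sigma$.

Let $\sigma\in Z$ have pivot $A$. Then $A\ne A_0$. Add $A^*$ to $\sigma$ if it is absent, and remove it if it is present. By (4), this preserves the pivot, the set $\pi_{e(A)}(\bar\sigma)$ and the number $\operatorname{ord}\sigma$. Hence it also preserves $e(\sigma)$ and $g(\sigma)$. Therefore $Z$ is partitioned into pairs
$$\{\tau,\ \tau\cup\{A^*\}\},\qquad\text{where $A$ is the pivot of both and }A^*\notin\tau.$$

Remove these pairs one at a time. Always choose a remaining pair whose pivot $A$ is $\prec$-least and, subject to that, whose $\tau$ has the most vertices.

Let $\eta\supsetneq\tau$ be a simplex that is still present. Since $\tau\notin K$, we have $\eta\notin K$, so $\eta$ lies in a remaining pair. Since $A\in\eta$, the choice of $A$ forces the pivot of $\eta$ to be $A$. The smaller member of its pair is then $\eta\setminus\{A^*\}\supseteq\tau$, which equals $\tau$ by the choice of $\tau$. Hence $\eta=\tau\cup\{A^*\}$.

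So $\tau$ is a free face, and each removal is an elementary collapse. ∎

## 4. Size: proof of (b)

A *merge* is a pair $(i,c)$ with $c\in N_i$ and $|\varphi_i^{-1}(c)|\ge2$. There are at most $|N_{i-1}|-|N_i|$ merges with a given $i$, and hence at most $n-1$ in all. For $1\le i\le h$ and $c\in P$, put
$$R_i=2^i(8/\varepsilon+5),\qquad F(i,c)=N_{i-1}\cap B(c,R_i),$$
$$V(i,c)=\{B\in\mathcal A:\ e(B)\ge i,\ \pi_{i-1}(B)\subseteq F(i,c)\}.$$

**Lemma 2.** *$|F(i,c)|\le\Gamma$ and $|V(i,c)|\le W$.*

*Proof.* Let $L$ be the power of two with $48/\varepsilon<L\le96/\varepsilon$. Then $L\ge64$, so
$$R_i=2^{i-2}(32/\varepsilon+20)<2^{i-2}(2L/3+L/3)=2^{i-2}L.$$
Halving the radius $\log_2L$ times covers $F(i,c)$ by at most $L^\delta\le\Gamma$ balls of radius $2^{i-2}$. Each contains at most one point of $N_{i-1}$.

By (3), a set $B\in V(i,c)$ is determined by $\pi_{i-1}(B)$. This is a nonempty subset of $F(i,c)$ with at most $\mu$ elements, and there are at most $\min\{\Gamma^\mu,2^\Gamma\}$ such subsets. ∎

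**Lemma 3.** *Let $A\ne A_0$ and $i=e(A)$. There is a merge $(i,c)$ with $c\in\pi_i(A)$. For any such merge, every $\sigma\in K$ with pivot $A$ is a subset of $V(i,c)$.*

*Proof.* The sets $\pi_{i-1}(A)$ and $\pi_{i-1}(A^*)$ are different, but $\varphi_i$ maps both onto $\pi_i(A)$. So some $c\in\pi_i(A)$ has at least two preimages.

Let $\sigma\in K$ have pivot $A$. All its vertices have level at least $i$. The set $\pi_i(\bar\sigma)$ contains $c$, and by the definition of $K$ its enclosing radius is at most $2^{i+2}/\varepsilon+2^{i+1}$. Thus every point of $\pi_{i-1}(\bar\sigma)$ lies within distance
$$2^i+2\big(2^{i+2}/\varepsilon+2^{i+1}\big)=R_i$$
of $c$. ∎

Every simplex of $K$ other than $\{A_0\}$ is therefore a subset of one of at most $n-1$ sets, each of size at most $W$. Both bounds in (b) follow. ∎

## 5. Computation: proof of (c)

The algorithm lists the simplices just counted. Call the fibres of $\pi_j$ the *$j$-clusters*.

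**Step 1: nets and neighbours.** Find a closest pair and rescale. For $i=1,\dots,h$, sort $N_{i-1}$ by the cells of a grid of side $2^i$. Each cell holds $O(1)$ points. Scan the points, and keep a point unless an already kept point lies within distance $2^i$. In that case, let $\varphi_i$ map it to that kept point. Each decision inspects $3^d$ cells and takes time $O(\log n)$.

Also sort $N_{i-1}$ by the cells of a grid of side $R_i$. Each cell is a union of $O(1)$ sets of diameter at most $R_i$, so it holds $O(\Gamma)$ points by Lemma 2. For each merge $(i,c)$, inspecting $3^d$ cells gives $F(i,c)$.

This step takes time $O(n\log n\log\Phi+n\Gamma)$.

**Step 2: vertices.** For each cluster, store its $\mu$ lowest-numbered points in order, or all its points if it has fewer. Building these lists as clusters merge takes total time $O(n\mu)$.

Given a nonempty $S\subseteq N_j$ with $|S|\le\mu$, find the first $B\in\mathcal A$ with $\pi_j(B)=S$ as follows. Take the lowest-numbered point of each cluster $\pi_j^{-1}(s)$, $s\in S$. Then add the lowest-numbered remaining points of these clusters, until there are $\mu$ points or none is left. If the result has fewer than $\kappa$ points, no such $B$ exists.

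This is correct because any other set with image $S$ can be enlarged, or can have a point exchanged for a lower-numbered one, without changing its image. Using the stored lists, it takes time $O(\mu^2)$.

For each merge $(i,c)$, apply this procedure with $j=i-1$ to the at most $W$ nonempty subsets of $F(i,c)$ of size at most $\mu$. By (3), this lists $V(i,c)$. For each $B\in V(i,c)$, one more application, with $j=i$ and $S=\pi_i(B)$, decides whether $e(B)=i$ or $e(B)>i$.

This step takes time $O(n\mu^2W)$.

**Step 3: simplices.** Output $\{A_0\}$. Then consider each merge $(i,c)$ and each $A\in V(i,c)$ of level $i$. To avoid repetitions, skip $A$ unless $c$ is the lowest-numbered point of $\pi_i(A)$ for which $(i,c)$ is a merge.

List the simplices of $K$ with pivot $A$ by depth-first search. Start from $\{A\}$, and add vertices $B\in V(i,c)$ with $A\prec B$, in the order in which they are stored. Abandon a branch when it leaves $K$, and do not extend simplices of dimension $m$. Since $K$ is a complex, Lemma 3 shows that every required simplex is found exactly once.

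There are at most $nW$ starting tests and at most $W$ further tests for each simplex found. Each test of membership in $K$, and each grade, requires one smallest enclosing ball of at most $(m+1)\mu$ points. So this step takes expected time $O((n+X)(m+1)\mu W)$.

Since $\Gamma\le W$, the three steps together take expected time
$$O\big(n\log n\log\Phi+(n+X)(m+1)\mu^2W\big).$$
The following lemma gives $n\le\mu^2X$ and completes the proof of (c).

**Lemma 4.** *$K$ has at least $n/\mu^2$ vertices.*

*Proof.* If $\kappa=1$, every one-point subset of $P$ is a vertex of $K$. Suppose $\kappa\ge2$. Any two clusters are nested or disjoint, so the maximal clusters with fewer than $\kappa$ points partition $P$. There are at least $n/\mu$ of them.

Let $Q$ be one of them. For some $i$, it is an $(i-1)$-cluster contained in an $i$-cluster with at least $\kappa$ points. Choose a $\kappa$-subset of that $i$-cluster that meets $Q$, and let $A$ be its first $(i-1)$-twin. Then $A$ meets $Q$, we have $e(A)\ge i$, and $\pi_i(A)$ is a single point. So $\pi_{e(A)}(A)$ is a single point, and $A$ is a vertex of $K$.

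Thus every part of the partition meets a vertex of $K$, while each vertex meets at most $\mu$ parts. ∎

This proves the Theorem.

## 6. Removing the spread

Because the construction uses ordinary nets, two standard data structures remove the dependence on $\Phi$. In fixed dimension, both support insertion and deletion in time $O(\log n)$.

- Bespamyatnikh's structure [4] maintains a closest pair.
- A skip quadtree [10], given $c$ and $r$, reports a set of stored points that includes all those in $B(c,r)$ and none outside $B(c,2r)$. It takes time $O(\log n+s)$, where $s$ is the number of points reported.

**Proposition.** *If $\lceil\log_2x\rceil$ and the usual quadtree operations of [10] take constant time, the bound in (c) improves to $O(n\log n+X(m+1)\mu^4W)$.*

*Proof.* Replace Step 1 as follows. Keep the current net in both structures. If its closest pair has distance $t$, skip to round $i=\lceil\log_2t\rceil$, since the intervening rounds change nothing.

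While the closest pair $\{c,q\}$ has distance at most $2^i$, find all other current points within $2^i$ of $c$, map them to $c$, and delete them. The query reports $O(1)$ points, because the points of $N_{i-1}$ are more than $2^{i-1}$ apart. Afterwards no other current point is within $2^i$ of $c$, so $c$ survives the round. This produces a valid $N_i$ and $\varphi_i$, with one iteration per merge.

A second skip quadtree, whose deletions are postponed until the end of the round, holds $N_{i-1}$. It gives $F(i,c)$ in time $O(\log n+\Gamma)$, since $B(c,2R_i)$ is a union of $O(1)$ sets of diameter at most $R_i$. There are fewer than $n$ merges and fewer than $n$ deleted points, so the total time is $O(n\log n+n\Gamma)$.

Run Steps 2 and 3 for the merges of each round at the end of that round. They need $\pi_{i-1}$ and $\pi_i$ only on points taken from the stored list of an $(i-1)$-cluster $\pi_{i-1}^{-1}(s)$. On such points the values are $s$ and $\varphi_i(s)$, so the cost of these steps is unchanged. ∎
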